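\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ju}{\langle u\rangle}
\newcommand{\TT}{{\rm TT}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\title{Nonlinear Gravitational Memory in Odd and Even Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gravitational waves permanently displace inertial detectors in every spacetime dimension $d\ge5$, odd as well as even, with a strain of order $r^{3-d}$. For dispersing solutions of the nonlinear vacuum Einstein equation, we prove that distant geodesics are displaced by a diffeomorphism fixed by the radiated energy per solid angle. In odd $d$ the same energy leaves a $t^{1-d}$ tail in the curvature. For linearized sources, we express the memory of every polarization in closed form through Weinberg's soft factor and derive the associated conservation law.
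\end{abstract}

\tableofcontents

\section{Introduction}

In four dimensions a burst of gravitational radiation leaves inertial detectors displaced. Part of this memory is sourced by matter \cite{BT} and part by the waves themselves \cite{Chr,Thorne}. It forms an infrared triangle with Weinberg's soft theorem \cite{Wein} and supertranslations \cite{SZ}. Pate, Raclariu and Strominger \cite{PRS} extended the triangle to even $d>4$, where the memory is of order $r^{3-d}$ (see also \cite{MO}).

Odd dimensions have been the exception. The soft theorem is insensitive to the parity of $d$. Yet Satishchandran and Wald showed, for particles \cite{SW1} and then in nonlinear gravity \cite{SW2}, that for odd $d$ the memory at null infinity vanishes through order $r^{3-d}$. Raclariu and Xiong \cite{RX} recently resolved the electromagnetic version of this conflict. They found a nonzero memory, tied to the soft theorem, by integrating the field along light rays \emph{before} taking $r\to\infty$, and they outlined an extension to linearized gravity. It had been noticed earlier \cite{CFH} that the kick due to massless emission takes the same form in odd and even $d$.

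These positive results concern linear fields of prescribed point sources. They do not tell us whether a solution of the Einstein equation displaces its geodesics. To decide this, the detectors must be followed for times long compared with $r$, where the expansion at null infinity does not apply. They must also be followed through a wave of amplitude $r^{1-d/2}$, much larger than the effect sought.

In this paper we adopt the order of limits of \cite{RX} and establish the following for every $d\ge5$.
\begin{enumerate}
\item \emph{Nonlinear memory.} Consider a vacuum spacetime that is Schwarzschild near spatial infinity and disperses, as all small data of this kind do. Each distant geodesic, initially at rest, tends to a straight line as $t\to\infty$. Apart from a spherically symmetric term, its leading displacement is an explicit vector field $\xi_C$, where
\begin{equation}
(D^2-d+4)(D^2-2d+10)D^2C=\frac{d-3}{2}\Big[\int du\,N_{AB}N^{AB}\Big]_{\ell\ge2}
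\end{equation}
and $N_{AB}$ is the news. There are solutions with $C\neq0$ in every $d$.
\item \emph{Nonlinear tail.} For odd $d$ the curvature of these spacetimes at a fixed position has a $t^{1-d}$ tail. Its coefficient is an explicit multiple of the quadrupole moment of the radiated energy.
\item \emph{Soft theorem.} In linearized gravity the memory is $\Delta_{ij}/r^{d-3}$, with
\begin{equation}\label{main}
\Delta_{ij}=\frac{8\pi G}{(d-3)\Omega}\sum_{\ell\ge0}\binom{\ell+d-4}{\ell}F^{(\ell)}_{ij}.
\end{equation}
Here $\Omega$ is the area of $S^{d-2}$, and $F^{(\ell)}_{ij}$ is the degree $\ell$ harmonic of the Cartesian component $F_{ij}$ of the soft factor. This covers scalar, vector and tensor polarizations. Setting $d=4$ gives the formula of \cite{BT}.
\end{enumerate}

For even $d$, the field $\xi_C$ reduces on the light cone to the diffeomorphism of \cite{PRS}, and nonlinear memory was derived in \cite{SW2} from an assumed $1/r$ expansion. For odd $d$, to our knowledge, the first two results and the closed form \eqref{main} are new. The nonlinear argument rests on an idea that Lindblad \cite{Lind} developed in $d=4$: the field inside the light cone is sourced by the squared news concentrated on the cone.

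Two things are not done here. Massive bodies enter only as linearized sources, and black holes are not treated. Also, as in \cite{PRS}, the conserved charges are not shown to generate $\xi_C$ canonically.

Section 2 sets up the linear theory. Section 3 computes the memory in $d=5$, where all the functions are elementary. Section 4 treats general $d$ and assembles the triangle. Section 5 proves the nonlinear results. The appendices contain an integral identity and the construction of global solutions.

\section{General relativity in $d=2m+2\ge5$}

Throughout, $m\geq 3/2$ is an integer or half-integer. We use inertial coordinates $(t,x^i)$ and write
\begin{equation}
r=|x|,\qquad n=x/r,\qquad u=t-r,\qquad \ju=1+|u|,\qquad k^\mu=(1,n).
\end{equation}
The unit sphere $S^{d-2}$ has metric $\gamma_{AB}$, derivative $D_A$ and area $\Omega$, and $\Omega'$ is the area of $S^{d-3}$. Angular components refer to an orthonormal frame. The operator $D^2$ and the projection $f\mapsto f^{(\ell)}$ treat Cartesian components as scalars. ``Smooth'' means having sufficiently many derivatives, the number depending only on $d$.

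\subsection{Linearized gravity and detectors}

In harmonic gauge $\Box\bar h_{\mu\nu}=-16\pi G\,T_{\mu\nu}$, and we take the retarded solution. The separation $s^i$ of two nearby inertial detectors changes by $\sigma_{ij}s^j$, where the strain obeys
\begin{equation}\label{dev}
\p_t^2\sigma_{ij}=-E_{ij},\qquad
E_{ij}=R_{0i0j}=\p_t\p_{(i}h_{j)0}-\tfrac12\p_t^2h_{ij}-\tfrac12\p_i\p_jh_{00}.
\end{equation}
A detector released from rest at $(0,x)$ is found after proper time $\tau$ at $(\tau,x)+\zeta_{\rm lin}$, with
\begin{equation}\label{zlin}
\zeta_{\rm lin}^t=\frac12\int_0^\tau h_{00}\,dt,\qquad
\zeta_{\rm lin}^i=\int_0^\tau\Big[\tfrac12(\tau-t)\,\p_ih_{00}-h_{0i}\Big]dt,
\end{equation}
provided $h_{0i}(0,x)=0$. Up to a constant, $\sigma_{ij}=\frac12h_{ij}+\p_{(i}\zeta_{j)\rm lin}$.

\subsection{Sources and the soft factor}

Seen from far away, a scattering process consists of uniform streams meeting at the origin. We therefore take a conserved source
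\begin{equation}\label{source}
T_{\mu\nu}=\theta(t)T^+_{\mu\nu}+\theta(-t)T^-_{\mu\nu},\qquad
T^\pm_{\mu\nu}=\int d\mu^\pm_{\mu\nu}(v)\,\delta^{d-1}(x-vt).
\end{equation}
Each $\mu^\pm$ is a finite measure compactly supported in $|v|<1$, plus a smooth null flux $\ve^\pm_{\rm null}k_\mu k_\nu\,d\Omega$ on $|v|=1$. A massive particle is an atom of weight $p_\mu p_\nu/p^0$. Expanding matter with internal stresses, which can produce non-scalar memory \cite{SW2}, is also allowed.

The details of the interaction drop out at large distances. Suppose a source has $\int|T|\,d^{d-1}x$ bounded in time and $\lambda^{d-1}T(\lambda t,\lambda x)$ tends to \eqref{source} as $\lambda\to\infty$. Then $\lambda^{d-3}h(\lambda t,\lambda x)$ tends, as a distribution, to the field of \eqref{source}. Indeed, pairing $h$ with a test function amounts to pairing $T$ with an advanced wave of size $O(|t|^{-m})$, which is integrable in $t$.

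For a unit vector $q$ define
\begin{equation}\label{soft}
J_{\mu\nu}(q)=\int\frac{d\mu^+_{\mu\nu}-d\mu^-_{\mu\nu}}{1-v\cdot q},\qquad F_{ij}(q)=J_{ij}^{\TT}(q),
\end{equation}
where TT is the traceless projection transverse to $q$. Both are smooth in $q$. For particles, $F_{ij}=\sum\pm[p_ip_j/(p^0-p\cdot q)]^\TT$ is the residue of the pole in Weinberg's soft factor.

\subsection{Coulombic and radiative fields}

We split the field into Coulombic and radiative parts, as was done for electromagnetism in \cite{HM}. The retarded minus the advanced Green's function is
\begin{equation}
\frac1{(2\pi)^{d-1}}\int d\Omega_q\int_{-\infty}^\infty d\omega\,|\omega|^{d-2}\frac{i}{2\omega}\,e^{-i\omega(t-q\cdot x)}.
\end{equation}
The on-shell Fourier transform of $e^{-\beta|t|}T_{\mu\nu}$ is $O(1/|\omega|)$ uniformly in $\beta>0$, and tends to $iJ_{\mu\nu}/\omega$ as $\beta\to0$. Conservation makes $J_{\mu\nu}$ transverse to $(1,q)$, so each plane wave is gauge equivalent to its TT part. The retarded minus the advanced field therefore has the same curvature as
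\begin{equation}\label{hTT}
h^\TT_{ij}=-\frac{8\pi G}{(2\pi)^{d-2}}\,|\p_t|^{d-4}\int d\Omega_q\,F_{ij}(q)\,\delta(t-q\cdot x),
\end{equation}
where $|\p_t|$ multiplies frequency modes by $|\omega|$.

The eternal streams $T^\pm$ have $J=0$, so their retarded and advanced fields coincide. Call these the Coulomb fields $h^\pm$. By causality $h=h^-$ for $u<0$, while the advanced field of $T$ equals $h^+$ for $t>0$. Hence
\begin{equation}\label{split}
E_{ij}=E^+_{ij}-\tfrac12\p_t^2h^\TT_{ij}\qquad(t>0).
\end{equation}
The massive part of $h^+$ is smooth across $u=0$. The null part is a superposition of Aichelburg--Sexl waves \cite{AS}. The wave with unit energy and direction $n'$ is
\begin{equation}\label{AS}
h_{\mu\nu}=\frac{16\pi G\,k'_\mu k'_\nu\,\delta(t-n'\cdot x)}{(d-4)\,\Omega'\rho^{d-4}},
\end{equation}
where $\rho$ is the transverse distance. Integrating over $n'$ gives
\begin{equation}\label{nullC}
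h^\pm_{\mu\nu}\big|_{\rm null}=\frac{16\pi G\,\theta(r-|t|)}{(d-4)\,r^{d-3}}\,\big[\ve^\pm_{\rm null}k_\mu k_\nu\big]_{t/r},
\end{equation}
where $[\,\cdot\,]_z$ is the average over directions with $n'\cdot n=z$. The jump of \eqref{nullC} at $u=0$ is proportional to $\p_\mu u\,\p_\nu u$, so the curvature has no $\delta'(u)$ term. Thus $E^+$ can kick the detectors at $u=0$, but it causes no jump in their separation.

\section{Gravitational memory in $d=5$}

Release the detectors from rest just before the wave arrives, at $u=0^-$. By \eqref{split} their strain is $\sigma^++\sigma^{\rm rad}$. Here $\sigma^+$ is the response to the Coulomb field of the outgoing matter, which vanishes at $u=0^+$, and
\begin{equation}\label{srad}
\sigma^{\rm rad}=\tfrac12\Big(h^\TT-h^\TT\big|_{u=0^-}-u\,\p_th^\TT\big|_{u=0^-}\Big).
\end{equation}
At late times $\sigma^{\rm rad}$ will turn out to be linear in $u$. We define the memory as the offset of this uniform motion:
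\begin{equation}\label{def}
\frac{\Delta_{ij}(n)}{r^{d-3}}=\lim_{u\to\infty}(1-u\p_u)\,\sigma_{ij}^{\rm rad}\qquad\text{at fixed }r.
\end{equation}
For even $d$ the field \eqref{hTT} vanishes inside the light cone, and \eqref{def} is the usual jump in the strain across $u=0$.

Now set $d=5$ and $z=t/r$. For $z=\cos\vartheta$ the Funk--Hecke formula gives
\begin{equation}
\int d\Omega_q\,F^{(\ell)}(q)\,\delta(t-q\cdot x)=\frac{4\pi}{r}\,\frac{\sin(\ell+1)\vartheta}{\ell+1}\,F^{(\ell)}(n),
\end{equation}
and the integral vanishes for $|z|>1$. The function $f=(z-\sqrt{z^2-1})^{\ell+1}$ is holomorphic and decaying in the upper half plane. On the real axis, $-{\rm Im}f$ equals $\sin(\ell+1)\vartheta$ for $|z|<1$ and zero otherwise. The Cauchy--Riemann equations give
\begin{equation}\label{CR}
|\p_z|(-{\rm Im}f)=\p_z\,{\rm Re}f .
\end{equation}
Therefore
\begin{equation}
h^\TT=-\frac{4G}{\pi r^2}\sum_\ell F^{(\ell)}\times
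\begin{cases}
\sin(\ell+1)\vartheta/\sin\vartheta,& t=r\cos\vartheta,\\
-e^{-(\ell+1)\chi}/\sinh\chi,& t=r\cosh\chi,
\end{cases}
\end{equation}
and for $u>0$
\begin{equation}\label{five}
\sigma^{\rm rad}_{ij}=\frac{2G}{\pi r^2}\sum_\ell F_{ij}^{(\ell)}\Big[(\ell+1)+\ell(\ell+1)(\ell+2)\frac{u}{3r}+\frac{e^{-(\ell+1)\chi}}{\sinh\chi}\Big].
\end{equation}
The three terms are an offset, a velocity kick and a tail.

As $r\to\infty$ at fixed $u$, we have $\chi\simeq\sqrt{2u/r}$ and the tail is $\chi^{-1}-(\ell+1)+O(\chi)$. It cancels the offset exactly, which is the vanishing found in \cite{SW1,SW2}. For $u\gg r$ the tail has decayed and the offset remains:
\begin{equation}
\Delta_{ij}=\frac{2G}{\pi}\sum_\ell(\ell+1)F^{(\ell)}_{ij}.
\end{equation}
For $\ell=0$ there is no kick. The bracket in \eqref{five} is then $t/\sqrt{t^2-r^2}$, which settles to $1$ in a few light-crossing times.

\section{Higher dimensional generalization}

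\subsection{Memory from the soft theorem}

Let $P_\ell$ be the Gegenbauer polynomial defined by
\begin{equation}\label{geg}
(1-z^2)P_\ell''-(d-2)zP_\ell'+\ell(\ell+d-3)P_\ell=0,\qquad P_\ell(1)=1.
\end{equation}
The Funk--Hecke formula and the identity $\Omega\Omega'=2(2\pi)^{d-2}/(d-3)!$ turn \eqref{hTT} into
\begin{equation}\label{FH}
h^\TT=-\frac{16\pi G}{(d-3)!\,\Omega\,r^{d-3}}\sum_\ell F^{(\ell)}(n)\,|\p_z|^{d-4}\Big[(1-z^2)_+^{\frac{d-4}2}P_\ell(z)\Big].
\end{equation}
Appendix A evaluates the derivative. With $\Delta$ given by \eqref{main}, the result for $t>0$ is
\begin{equation}\label{modes}
\begin{split}
h^\TT&=-\frac{2}{r^{d-3}}\sum_\ell\Delta^{(\ell)}\big[P_\ell(z)-W_\ell(z)\big],\\
W_\ell&=\frac{\ell!}{(\ell+d-4)!}\,\p_z^{d-4}\Big[\theta(z-1)(z^2-1)^{\frac{d-4}2}P_\ell(z)\Big].
\end{split}
\end{equation}
Outside the cone $W_\ell=0$, and the sum converges with its derivatives up to $z=1$ because $F$ is smooth. Equation \eqref{geg} gives $P_\ell'(1)=\ell(\ell+d-3)/(d-2)$. This determines the last two terms of \eqref{srad}.

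Inside the cone we use \eqref{hTT} directly, with $|\p_s|^j\delta(s)=-\frac{j!}{\pi}\sin\frac{\pi j}2\,s^{-j-1}$ for $s>0$. For $u>0$ we obtain
\begin{equation}\label{exact}
\sigma^{\rm rad}_{ij}=\frac{\Delta_{ij}}{r^{d-3}}-\frac{u\,D^2\Delta_{ij}}{(d-2)\,r^{d-2}}
+\frac{4G\,(d-4)!}{(2\pi)^{d-2}}\sin\frac{\pi d}2\int\frac{F_{ij}(q)\,d\Omega_q}{(t-q\cdot x)^{d-3}}.
\end{equation}
The last term and its $u\p_u$ derivative are $O(u^{3-d})$. This proves that the memory \eqref{def} is given by \eqref{main}.

Every coefficient in \eqref{main} is positive, so the memory and the full soft factor determine each other. The parity of $d$ only affects how long the memory takes to appear. For odd $d$, $W_\ell$ contains only half-integer powers of $u/r$. By \eqref{srad} and \eqref{modes}, no term of order $r^{3-d}$ is then seen at fixed $u$.

\subsection{Memory as a diffeomorphism}

Now suppose the matter consists of massive particles and null radiation. To a particle of mass $M_p$ and momentum $p$ we assign the angular energy distribution $\ve_p$ below, familiar in $d=4$ from \cite{CL}:
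\begin{equation}
\ve_p(n)=\frac{M_p^{\,d}}{\Omega\,(-p_\mu k^\mu)^{d-1}},\qquad
\ve^\pm=\ve^\pm_{\rm null}+\sum_{\rm out/in}\ve_p,\qquad \ve=\ve^+-\ve^-.
\end{equation}
A null flux $\ve_p$ has the same soft factor as the particle. To see this, put $q^\mu=(1,q)$. The integrals $\int\ve_pk_\mu\,d\Omega$ and $\int\ve_pk_\mu k_\nu/(-k_\rho q^\rho)\,d\Omega$ are Lorentz covariant, because their integrands have degree $2-d$ in $k$. The first equals $p_\mu$, as one sees in the rest frame. The second therefore differs from $p_\mu p_\nu/(-p_\rho q^\rho)$ by a tensor built from $p$, $q$ and $\eta$ that is transverse to $q$. Such a tensor has no $p_\mu p_\nu$ term, and hence no TT part.

The memory of the process is thus that of the shell
\begin{equation}\label{shell}
T_{\mu\nu}=\ve(n)\,k_\mu k_\nu\,\frac{\delta(u)}{r^{d-2}}.
\end{equation}
Momentum conservation says that $\ve$ has no $\ell=0,1$ harmonics, so \eqref{shell} is conserved. Its field vanishes for $u<0$. For $u>0$, integrating the Green's function along each ray gives
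\begin{equation}
h_{\mu\nu}\propto(t^2-r^2)^{2-\frac d2}\int\frac{\ve(n')\,k'_\mu k'_\nu\,d\Omega_{n'}}{t-n'\cdot x},
\end{equation}
with a coefficient that vanishes for even $d$. At fixed $x$ it follows that $h_{00}=O(t^{1-d})$, $h_{0i}=O(t^{2-d})$ and $h_{ij}=O(t^{3-d})$. The moments
\begin{equation}
H=\int h_{00}\,dt,\qquad \tilde H=\int t\,h_{00}\,dt,\qquad H_i=\int h_{0i}\,dt
\end{equation}
therefore converge, and the displacement \eqref{zlin} approaches the vector field
\begin{equation}\label{xi}
\xi_C^t=\tfrac12H,\qquad \xi_C^i=\tfrac12\p_i(tH-\tilde H)-H_i .
\end{equation}

Integrating the wave equation over time gives
\begin{equation}\label{poisson}
\nabla^2H=-\frac{16\pi G\,\ve}{r^{d-2}},\qquad
\nabla^2\tilde H=-\frac{16\pi G\,\ve}{r^{d-3}},\qquad
\nabla^2H_i=\frac{16\pi G\,\ve\,n_i}{r^{d-2}}.
\end{equation}
Huygens' principle plays no role in these equations, which explains why the total displacement does not depend on the parity of $d$. The moments $H$ and $H_i$ are homogeneous of degree $4-d$, and $\tilde H$ of degree $5-d$. They are fixed uniquely by \eqref{poisson}, since no homogeneous harmonic function has degree strictly between $3-d$ and $0$, and $\tilde H$ has no $\ell=0$ part.

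Let $\cA=d-4-D^2$ and $\cB=2(d-5)-D^2$. Define $C$, with harmonics $\ell\ge2$, by
\begin{equation}\label{C}
\cA\,\cB\,D^2C=16\pi G\,(d-3)\,\ve .
\end{equation}
The solution of \eqref{poisson} is
\begin{equation}\label{Hsol}
H=\frac{\cB D^2C}{(d-3)r^{d-4}},\qquad
\tilde H=\frac{\cA D^2C}{(d-3)r^{d-5}},\qquad
H_i=\frac{(2D_i-n_iD^2)\cA C}{(d-3)r^{d-4}},
\end{equation}
where $D_i$ is the sphere gradient in Cartesian components. To check it, put $L=D^2+p(p+d-3)$ and use $\nabla^2(r^pa)=r^{p-2}La$ together with
\begin{equation}
\nabla^2\big[r^p(a\,n_i+D_ib)\big]=r^{p-2}\Big(n_i\big[(L-d+2)a-2D^2b\big]+D_i\big[(L+d-4)b+2a\big]\Big).
\end{equation}
On $t=r$, \eqref{xi} becomes
\begin{equation}\label{xicone}
\begin{gathered}
\xi_C^u=\frac{(d-6)D^2C}{2r^{d-4}},\qquad
\xi_C^r=-\frac{\big[D^2+(d-4)(d-7)\big]D^2C}{2(d-3)r^{d-4}},\\
\xi_C^A=\frac{D^A\big[(d-2)D^2-4(d-4)\big]C}{2(d-3)r^{d-4}}.
\end{gathered}
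\end{equation}
For even $d$ this is exactly the residual diffeomorphism of \cite{PRS}, with $C$ the shift of their Goldstone mode. We see that in every dimension it is the displacement of the positions and clocks of inertial detectors.

Since $h_{ij}\to0$, the strain approaches $\p_{(i}\xi_{j)}$. For the shell, $E^+$ vanishes inside the cone, so $\sigma^+$ is proportional to $u$. Hence $\Delta_{ij}=r^{d-3}\p_{(i}\xi_{j)}|_{t=r}$, or
\begin{equation}\label{comp}
\begin{split}
\Delta_{AB}&=\frac{D_AD_B\big[(d-2)D^2-4(d-4)\big]C-\gamma_{AB}\big[D^2+(d-4)(d-7)\big]D^2C}{2(d-3)},\\
\Delta_{rA}&=\tfrac12(d-4)\,D_A(2-D^2)C,\qquad
\Delta_{rr}=\tfrac12(d-4)(d-6)\,D^2C.
\end{split}
\end{equation}
In particular, $C$ can be read off from $\Delta_{rA}$.

\subsection{Conservation law}

As $u\to0^-$, the Coulomb fields satisfy
\begin{equation}\label{Err}
r^{d-1}E^\pm_{rr}\to-8\pi G\,(d-3)\,\ve^\pm(n).
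\end{equation}
For a mass at rest this is the Newtonian tidal field. The result for a moving mass follows by a boost, since on the cone $R_{\mu\nu\rho\sigma}k^\nu k^\sigma=E_{rr}k_\mu k_\rho$ and the rest-frame distance is $-r\,p_\mu k^\mu/M_p$. For a null flux, each wave \eqref{AS} has $E_{rr}=-\rho^2\p_\rho^2h_{00}/2r^2=-(d-3)(d-4)h_{00}/2r^2$, and \eqref{Err} follows from \eqref{nullC}.

The limit $u\to0^-$ represents the past boundary of future null infinity. For a function $f$ on the sphere define
\begin{equation}
Q^+[f]=-\frac1{8\pi G(d-3)}\int d\Omega\,f\,r^{d-1}E_{rr}\Big|_{u=0^-}.
\end{equation}
Define $Q^-[f]$ in the same way at $t=-r+0$, with $f(-n)$ in place of $f(n)$. In the spacelike region $h=h^-$, which is even under $x^\mu\to-x^\mu$. Hence $Q^+=Q^-=\int f\ve^-d\Omega$, and \eqref{C} gives
\begin{equation}\label{ward}
Q^-[f]=Q^+[f]=\int d\Omega\,f\,\ve^+-\frac1{16\pi G(d-3)}\int d\Omega\,f\,\cA\,\cB\,D^2C .
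\end{equation}
The first term is the hard charge, now including massive particles. The second is the soft charge of \cite{PRS}, with the $C$ that the detectors measure.

Equations \eqref{main}, \eqref{comp} and \eqref{ward} thus relate memory to the soft factor, to a diffeomorphism and to a conservation law in every $d\ge5$.

\section{Nonlinear memory}

\subsection{Boundary conditions and results}

Let $g=\eta+h$ be a smooth solution of the full vacuum Einstein equation on $t\ge0$, $x\in\mathbb R^{d-1}$, in harmonic coordinates. Let $Z^I$ denote a product of $|I|$ vector fields chosen from the translations, the Lorentz generators and the dilation. We impose two conditions.
\begin{itemize}
\item[(i)] For $u\le-u_0$, $g$ is the static Schwarzschild--Tangherlini metric of mass $M$. There $h=h^M+O(r^{2-d})$, where $h^M$ is the linearized field of a mass at rest \cite{CCL}.
\item[(ii)] For some $0<\alpha<\frac12$, and for $|I|\le K$ with $K$ large depending only on $d$,
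\begin{equation}\label{fall}
|Z^Ih|\lesssim(1+t+r)^{-m}\ju^{\frac12-\alpha}.
\end{equation}
\end{itemize}
Neither smallness nor an expansion in $1/r$ is assumed. Appendix B shows that both conditions hold for all sufficiently small data that are Schwarzschild outside a fixed ball. We will prove three statements.

\begin{itemize}
\item[(a)] The news $N_{AB}=\lim_{r\to\infty}r^m\p_th_{AB}$ exists at fixed $(u,n)$. The radiated energy
\begin{equation}\label{flux}
\ve^+(n)=\frac1{32\pi G}\int du\,N_{AB}N^{AB}
\end{equation}
is smooth and obeys $\int\ve^+k^\mu d\Omega=(M,0)$.

\item[(b)] For large $r$, the geodesic released from rest at $(0,x)$ has an asymptote,
\begin{equation}
X(\tau)=(\tau,x)+a(x)+\tau\,b(x)+o(1)\qquad(\tau\to\infty).
\end{equation}
As $r\to\infty$, uniformly in $n$,
\begin{equation}\label{NL}
a=(\xi_M+\xi_C)\big|_{t=0}+o(r^{4-d}),\qquad b=\p_t(\xi_M+\xi_C)+o(r^{3-d}).
\end{equation}
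Here $\xi_C$ is given by \eqref{xi}, \eqref{C} and \eqref{Hsol} with $\ve=\ve^+-M/\Omega$. The field $\xi_M$ is spherically symmetric and depends only on $M$.

\item[(c)] At every fixed $x$,
\begin{equation}\label{tail}
\lim_{t\to\infty}t^{d-1}R_{0i0j}=-\frac{8G(d-3)}{\Omega'}\sin\frac{\pi d}2\int d\Omega\;\ve^+\Big(n_in_j-\frac{\delta_{ij}}{d-1}\Big).
\end{equation}
\end{itemize}

In (b) the limit $\tau\to\infty$ is taken first. We will find $h=O(t^{3-d})$ around the detectors at late times, so their final separations and clock readings are those of the asymptotes in flat space. Thus $a$ and $b$ are observable, up to an overall Poincar\'e transformation. For detectors separated by a small fixed fraction of $r$, the offset due to $\xi_C$ is the strain \eqref{comp}. The field $\xi_M$ is the response to isotropic emission, which has $F=0$. It accounts only for the Newtonian fall before the wave arrives and an isotropic kick.

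\subsection{The effective source}

We use the standard inequality
\begin{equation}\label{vf}
\ju|\p f|+(1+t+r)|\bar\p f|\lesssim\sum|Zf|,
\end{equation}
where $\bar\p$ is any derivative tangent to the outgoing light cones. In harmonic coordinates the Einstein equation reads \cite{LR}
\begin{equation}\label{red}
\begin{split}
\Box h_{\mu\nu}&=S_{\mu\nu}\equiv\p_\rho(h^{\rho\sigma}\p_\sigma h_{\mu\nu})+S'_{\mu\nu},\\
S'_{\mu\nu}&=\tfrac14\p_\mu h^\rho{}_\rho\,\p_\nu h^\sigma{}_\sigma-\tfrac12\p_\mu h^{\rho\sigma}\p_\nu h_{\rho\sigma}-\p_\rho h^{\rho\sigma}\p_\sigma h_{\mu\nu}+\cdots .
\end{split}
\end{equation}
The omitted terms are null forms, which are $O(|\p h||\bar\p h|)$, and terms of at least cubic order. The algebra leading to \eqref{red} does not involve $d$. From \eqref{fall} and \eqref{vf},
\begin{equation}\label{Sbound}
|S'|+|Z^IS|\lesssim(1+t+r)^{2-d}\ju^{-1-2\alpha},\qquad|I|\le K-2.
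\end{equation}

In polar coordinates \eqref{red} is
\begin{equation}
(\p_t+\p_r)(\p_t-\p_r)(r^mh)=r^{m-2}\big[D^2-m(m-1)\big]h-r^mS.
\end{equation}
At fixed $u$ the right side is $O(r^{-2}+r^{-m})$, which is integrable in $r$. So $(\p_t-\p_r)(r^mh)$ has a limit. Tangential derivatives fall off faster, and therefore
\begin{equation}
r^m\p_\rho h_{\mu\nu}\to-k_\rho N_{\mu\nu}(u,n),\qquad|N_{\mu\nu}|\lesssim\ju^{-\frac12-\alpha}.
\end{equation}
The same holds after applying rotation generators, so \eqref{flux} is smooth.

The harmonic condition $\p^\mu\bar h_{\mu\nu}=O(|h||\p h|)$ gives $k^\mu N_{\mu\nu}=\frac12k_\nu N^\rho{}_\rho$. In a null frame this implies
\begin{equation}
k^\mu k^\nu N_{\mu\nu}=0,\qquad\gamma^{AB}N_{AB}=0,\qquad N^{\rho\sigma}N_{\rho\sigma}-\tfrac12(N^\rho{}_\rho)^2=N_{AB}N^{AB}.
\end{equation}
The omitted terms in \eqref{red} are $o(r^{2-d})$ at fixed $u$. Hence
\begin{equation}\label{Slim}
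r^{d-2}S'_{\mu\nu}\to-\tfrac12N_{AB}N^{AB}k_\mu k_\nu .
\end{equation}

\subsection{The scaling limit}

Set $h_\lambda=\lambda^{d-3}h(\lambda t,\lambda x)$ and $S_\lambda=\lambda^{d-1}S(\lambda t,\lambda x)$, so that $\Box h_\lambda=S_\lambda$. For a test function $\psi$, written in the coordinates $(u,r,n)$,
\begin{equation}\label{pair}
\int S'_\lambda\,\psi=\int dr\,d\Omega\int_{-\lambda r}^\infty du\;(\lambda r)^{d-2}S'(u,\lambda r,n)\,\psi(u/\lambda,r,n).
\end{equation}
By \eqref{Sbound} and \eqref{Slim}, dominated convergence applies as $\lambda\to\infty$. The rest of $S_\lambda$ is the divergence of a field bounded by $(t+r)^{2-d}(1+\lambda|u|)^{-2\alpha}$. This field tends to zero in $L^1_{\rm loc}$, both in spacetime and on $t=0$. Therefore
\begin{equation}
S_{\lambda\,\mu\nu}\to-16\pi G\,\ve^+(n)\,k_\mu k_\nu\,\frac{\delta(u)}{r^{d-2}}.
\end{equation}
By (i), the Cauchy data of $h_\lambda$ tend to $(h^M,0)$ in $L^1_{\rm loc}$.

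Green's identity expresses $\int h_\lambda\psi$ as the pairing of the source and the data with the advanced solution sourced by $\psi$. That solution is smooth and has compact support within $t\ge0$. Hence $h_\lambda\to h_\infty$ as distributions, where $h_\infty$ is the linearized retarded field of a mass $M$ at rest that turns into the null flux $\ve^+$ at the origin.

The nonlinear terms in the harmonic condition obey the same bound as the field in the divergence above. So $\p^\mu\bar h_{\infty\,\mu\nu}=0$. The left side is a multiple of the Green's function times the momentum mismatch at the origin, so the mismatch vanishes. This proves (a).

To follow individual geodesics we need stronger convergence. Let $Z$ now range over the Lorentz generators and the dilation, which commute with the rescaling. By \eqref{Sbound} and the change of variables in \eqref{pair}, $\Box Z^Ih_\lambda$ is bounded in $L^1_{\rm loc}$ uniformly in $\lambda\ge1$. The data of $Z^Ih_\lambda$ are bounded by multiples of $(r^{3-d},r^{2-d})$, which are locally integrable. Energy estimates bound the $C^1$ norm of the advanced solution by $\|\psi\|_{H^d}$. Hence
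\begin{equation}\label{sob}
Z^Ih_\lambda\ \text{ is bounded in }H^{-d}_{\rm loc}(t>0)\quad\text{for all }|I|\le K-2.
\end{equation}
This has two consequences.

First, away from the cone $u=0$ these vector fields span all directions. There $h_\lambda$ is bounded in $H^{K-2-d}_{\rm loc}$, and by compactness $h_\lambda\to h_\infty$ in $C^2_{\rm loc}$. Boundedness on $t=1$, $r\le\frac12$ improves \eqref{fall} to
\begin{equation}\label{sharp}
|\p^jh|\lesssim t^{3-d-j},\qquad r\le t/2,\quad t\geq1,\quad j\le2.
\end{equation}

Second, near the cone and for $r>0$ they still span all directions tangent to the surfaces of constant $u$. Indeed, the dilation plus the radial boost is $(t+r)(\p_t+\p_r)$. So for a smooth cutoff $\chi$, the function $\int\chi h_\lambda\,du$ of $(r,n)$ is bounded in $H^{K-2-d}_{\rm loc}$ and converges in $C^1$.

Near $t=0$, $r=1$ the field is known explicitly from (i). A partition of unity now shows that, for $T>1$ and any smooth $w$,
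\begin{equation}\label{lineconv}
\int_0^Tw(t)\,h_\lambda(t,x)\,dt\to\int_0^Tw(t)\,h_\infty(t,x)\,dt\quad\text{in $C^1$ near }|x|=1.
\end{equation}

\subsection{Geodesics}

Take $\lambda=|x|$, fix $T\ge4$, and write $X(\tau)=(\tau,x)+\zeta(\tau)$. Consider first $0\le\tau\le T\lambda$, and put $u=\tau-\lambda$. As long as $\zeta$ and $\dot\zeta$ are small, the geodesic equation gives $|\ddot\zeta|\lesssim|\p h|$. For $u\le-u_0-1$ this is $O(\lambda^{2-d})$ by (i). Afterwards it is $O(\lambda^{-m}\ju^{-1/2-\alpha})$ by (ii). Since $\dot\zeta(0)=O(\lambda^{3-d})$, integration yields
\begin{equation}\label{apriori}
|\dot\zeta|\lesssim\lambda^{-m}\ju^{\frac12-\alpha},\qquad
|\zeta|\lesssim\lambda^{4-d}+\lambda^{-m}\ju^{\frac32-\alpha}.
\end{equation}
Because $m\ge\frac32$, both bounds tend to zero as $\lambda\to\infty$. By continuity \eqref{apriori} holds on the whole interval.

Let $\zeta_{\rm lin}$ be \eqref{zlin} evaluated on the exact $h$. It solves the geodesic equation with the Christoffel symbols linearized and taken on the unperturbed line. Hence
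\begin{equation}
\begin{split}
|\ddot\zeta-\ddot\zeta_{\rm lin}|&\lesssim|\p h|\big(|h|+|\dot\zeta|\big)+|\p^2h|\,|\zeta|\\
&\lesssim\lambda^{2-d}\ju^{-2\alpha}+\lambda^{4-d-m}\ju^{-\frac32-\alpha}.
\end{split}
\end{equation}
The initial velocities differ by $O(\lambda^{6-2d})$. Integrating,
\begin{equation}
|\zeta-\zeta_{\rm lin}|+\lambda|\dot\zeta-\dot\zeta_{\rm lin}|\lesssim\lambda^{4-d}\big(\lambda^{-2\alpha}+\lambda^{1-m}\big)=o(\lambda^{4-d}).
\end{equation}
Now $\lambda^{d-4}\zeta_{\rm lin}(T\lambda)$ is \eqref{zlin} evaluated on $h_\lambda$ at $(T,n)$. We use \eqref{lineconv} and the convergence inside the cone. They show that $\lambda^{d-4}\zeta$ and $\lambda^{d-3}\dot\zeta$ at $\tau=T\lambda$ converge, uniformly in $n$, to the linear displacement and velocity in $h_\infty$.

For $\tau\ge T\lambda$, \eqref{sharp} gives $|\ddot\zeta|\lesssim\tau^{2-d}$ as long as the detector lies in $r\le t/2$. Its velocity therefore stays small and it never leaves this region. The limits $b=\lim\dot\zeta$ and $a=\lim(\zeta-\tau\dot\zeta)$ exist, and $\zeta-a-\tau b=O(\tau^{4-d})$. Moreover, $b$ and $a$ differ from the values of $\dot\zeta$ and $\zeta-\tau\dot\zeta$ at $\tau=T\lambda$ by
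\begin{equation}
O\big((T\lambda)^{3-d}\big)\qquad\text{and}\qquad O\big((T\lambda)^{4-d}\big),
\end{equation}
with constants independent of $T$. The same estimates hold for the linear motion in $h_\infty$.

Letting $\lambda\to\infty$ and then $T\to\infty$ shows that the leading terms of $a$ and $b$ are those of the linear motion in $h_\infty$. This field is the sum of the field of the shell \eqref{shell}, with $\ve=\ve^+-M/\Omega$, and a spherically symmetric field that depends only on $M$. The first produces $\xi_C$, and the second defines $\xi_M$. This proves (b).

\subsection{The late-time tail}

Inside the cone $h_\lambda\to h_\infty$ in $C^2$, and by \eqref{sharp} the nonlinear terms in the curvature are $O(t^{4-2d})$. So $t^{d-1}R_{0i0j}(t,x)$ tends to the linearized curvature of $h_\infty$ at $(1,0)$. There $E^+=0$, and \eqref{dev} and \eqref{exact} give
\begin{equation}\label{pre}
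\lim_{t\to\infty}t^{d-1}R_{0i0j}=-\frac{4G\,(d-2)!}{(2\pi)^{d-2}}\sin\frac{\pi d}2\int F_{ij}\,d\Omega_q .
\end{equation}
By symmetry, the average over $q$ of $(n_in_j)^\TT/(1-n\cdot q)$ is a multiple of the traceless part of $n_in_j$. Contracting with $n^in^j$ fixes the multiple to be $(d-3)/(d-2)$. Substituting in \eqref{pre} proves (c).

In $d=5$ the coefficient in \eqref{tail} is $-4G/\pi$. A linearized wave with compactly supported data has curvature $O(t^{-d})$, so this tail is a nonlinear effect that eventually dominates however weak the wave.

Appendix B constructs, in every $d\ge5$, solutions for which $\ve^+$ has a nonzero quadrupole moment. We conclude that vacuum general relativity has a nonzero memory effect in all these dimensions, and a curvature tail of exactly order $t^{1-d}$ in the odd ones.

\appendix

\section{The fractional derivative}

Here we derive \eqref{modes}. On $|z|<1$ the identity needed is a case of a known relation between the fractional Laplacian and Jacobi polynomials \cite{DKK}.

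Put $j=d-4$. Let $\Phi=(z^2-1)^{j/2}P_\ell(z)$ be the branch that is holomorphic off $[-1,1]$ and positive for $z>1$. Let $\Pi$ be the polynomial part of $\Phi$ at infinity. We claim that on the real line
\begin{equation}\label{A1}
|\p_z|^j\big[(1-z^2)_+^{j/2}P_\ell\big]=\p_z^j\big[\Pi-\theta(|z|-1)\Phi\big].
\end{equation}
For even $j$ this holds because $\Pi=\Phi$ and $|\p_z|^j=(-1)^{j/2}\p_z^j$. For odd $j$, the function $f=\Pi-\Phi$ is holomorphic and decaying in the upper half plane, with boundary values
\begin{equation}
{\rm Re}f=\Pi-\theta(|z|-1)\Phi,\qquad-{\rm Im}f=(-1)^{\frac{j-1}2}(1-z^2)_+^{j/2}P_\ell .
\end{equation}
Then \eqref{A1} follows from \eqref{CR} and $|\p_z|^j=(-1)^{(j-1)/2}\p_z^{j-1}|\p_z|$.

The polynomial $\p_z^j\Pi$ has degree $\ell$, and its leading coefficient is $(\ell+j)!/\ell!$ times that of $P_\ell$. Each term of \eqref{FH} is a superposition of plane waves. For a function $r^{3-d}y(t/r)Y_\ell(n)$, the wave equation is the differential equation \eqref{geg} for $y$. Its only polynomial solutions are multiples of $P_\ell$. Hence $\p_z^j\Pi=\frac{(\ell+j)!}{\ell!}P_\ell$, which gives \eqref{modes}.

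\section{Global solutions}

Global existence for small data in $d\ge5$ is known \cite{CCL,Wang}, as is the existence of the radiation field \cite{Wang}. We need the particular bound \eqref{fall}, and derive it by the vector field method.

Write $\|\cdot\|$ for the $L^2$ norm at fixed $t$. We use three standard inequalities \cite{Hor,LR}:
\begin{equation}\label{tools}
\begin{gathered}
(1+t+r)^m\ju^{\frac12}|f|\lesssim\sum_{|I|\le d}\|Z^If\|,\qquad
\|f/\ju\|\lesssim\|\p f\|,\\
\|\ju\,\p\psi(t)\|\lesssim\|(1+t'+r)f\|.
\end{gathered}
\end{equation}
The first is the Klainerman--Sobolev inequality. The second is Hardy's inequality for $f$ supported in $u\ge-u_0$. The third follows from conservation of conformal energy, for a free wave $\psi$ with data $(0,f)$ at time $t'$.

\subsection*{Decay}

Take vacuum data in harmonic gauge that are Schwarzschild outside a fixed ball and close to flat in a high Sobolev norm. For $d\ge5$, $u$ is bounded along outgoing radial null geodesics of the Schwarzschild metric. Condition (i) then follows from the domain of dependence property.

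Let $h^S$ be the exact Schwarzschild perturbation, and write
\begin{equation}
h=h^0+\phi,\qquad h^0=\chi\Big(\frac r{1+t}\Big)h^S,
\end{equation}
where $\chi$ vanishes below $\frac14$ and equals $1$ above $\frac12$. Then $\phi$ is supported in $u\ge-u_0$, and $|\p^jZ^Ih^0|\lesssim M(1+t+r)^{3-d-j}$. Put $K'=K+4d$ and $\mathcal E=\sum_{|I|\le K'}\|\p Z^I\phi\|$. The first inequality in \eqref{tools} and an integration in $r$ give, for $|I|\le K'-d$,
\begin{equation}\label{weak}
\ju^{\frac12}|\p Z^I\phi|+\ju^{-\frac12}|Z^I\phi|\lesssim\mathcal E\,(1+t)^{-m}.
\end{equation}

Commute $Z^I$ through the Einstein equation to obtain an expression for $g^{\rho\sigma}\p_\rho\p_\sigma Z^I\phi$. The terms containing only $h^0$ cancel except where $\chi$ varies, and have norm $O(M(1+t)^{-m-1/2})$. The remaining quadratic terms have the form $\p Z^Jh\,\p Z^Lh$ or $Z^Jh\,\p^2Z^Lh$. Here $|J|+|L|\le|I|$, and $|L|<|I|$ when $\p^2Z^L$ acts on $\phi$.

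In each product we bound the factor with fewer vector fields by \eqref{weak}. In products of the second kind, the extra derivative gains $\ju^{-1}$ by \eqref{vf}. This either absorbs the growth of $Z^Jh$ or allows Hardy's inequality to be used. Higher order terms are handled in the same way. As long as $\mathcal E$ is small,
\begin{equation}\label{en}
\|g^{\rho\sigma}\p_\rho\p_\sigma Z^I\phi\|\lesssim(M+\mathcal E^2)(1+t)^{-m},\qquad|\p g|\lesssim(M+\mathcal E)(1+t)^{-m}.
\end{equation}
Both are integrable in $t$. The energy inequality and a continuity argument give a global solution with $\mathcal E\lesssim\mathcal E(0)+M$.

For $|I|<K'$, the first bound in \eqref{en} also holds for $f=\Box Z^I\phi$. Let $\psi_{t'}$ be the free wave with data $(0,f(t'))$ at time $t'$. H\"older's inequality between energy conservation and the third inequality in \eqref{tools} gives
\begin{equation}
\|\ju^\alpha\p\psi_{t'}\|\lesssim(1+t')^\alpha\|f(t')\|\lesssim(1+t')^{\alpha-m}.
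\end{equation}
This is integrable for $\alpha<\frac12$. By Duhamel's formula $\|\ju^\alpha\p Z^I\phi\|$ is bounded. We apply the Klainerman--Sobolev inequality to this weighted function, after replacing $\ju$ by the equivalent smooth weight $[1+(t^2-r^2)^2/(1+t^2+r^2)]^{1/2}$. Integrating in $r$ then gives \eqref{fall}.

\subsection*{Examples with nonzero memory}

Small data that are Schwarzschild outside a ball were constructed in \cite{CD,Cor}. We give a short version using the right inverse of the divergence \cite{Bog}, in the manner of \cite{MOT}.

Let $h_1$ be a smooth, parity-even TT tensor supported in a ball $B$. Take zero extrinsic curvature and the spatial metric
\begin{equation}
\delta_{ij}+s\,h_{1\,ij}+h^0_{ij}\big|_{t=0}+c_{ij},
\end{equation}
with $c\in H_0^{p+2}(B)$ even, $p$ large, and $B$ of radius at least $1$. The scalar curvature is an even element of $H^p_0(B)$. At $s=M=c=0$, its derivative in $s$ vanishes and its derivative in $M$ has nonzero integral. Its derivative in $c$ is $\p_i\p_j(c_{ij}-\delta_{ij}c_{ll})$. This maps onto the even functions of zero integral: their first moments also vanish, so the divergence can be inverted twice within $B$.

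The implicit function theorem now solves the constraint with $M$ and $c$ of order $s^2$. We take $g_{00}$ and $g_{0i}$ from $h^0$, and fix their time derivatives by the harmonic condition.

Let $\phi_1$ be the free TT wave with data $(h_1,0)$. The linear estimates above, applied to $\phi-s\phi_1$, show that this difference is $O(s^2)$ in the norm of \eqref{fall}. Hence
\begin{equation}
\ve^+=s^2\ve_1+O(s^3),\qquad\ve_1(n)\propto\int_0^\infty\omega^d\,|\hat h_1(\omega n)|^2d\omega,
\end{equation}
where $\ve_1$ is the flux of $\phi_1$ and $\hat h_1$ is the Fourier transform of $h_1$.

Choose $h_1=\nabla^4[e_{ij}\,\psi(x)\cos(\kappa\cdot x)]^\TT$, with $\psi$ an even bump function and $e_{ij}\ne0$ traceless and transverse to $\kappa$. This has compact support, since $\nabla^4$ times the TT projector is a differential operator. For large $|\kappa|$, $\ve_1$ is concentrated near $\pm\kappa/|\kappa|$. So for small $s\neq0$ the quadrupole moment of $\ve^+$ is nonzero, and with it $C$.

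\end{document}
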